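\documentclass[11pt]{amsart}
\usepackage{amssymb}

\newtheorem{prop}{Proposition}[section]
\newtheorem{lemma}[prop]{Lemma}
\newtheorem{cor}[prop]{Corollary}
\newtheorem{theorem}[prop]{Theorem}
\numberwithin{equation}{section}

\begin{document}

\begin{center}
{\bf Central Limit Theorems for Random Forests and the Arboreal Gas}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{center}
{\bf Running head: Central Limit Theorems for Random Forests}
\end{center}

{\bf Abstract}: The arboreal gas picks a forest of a graph with probability proportional to $\beta$ raised to its number of edges. The size of a random matching obeys a normal law because matching polynomials have real zeros. Forests have phase transitions, and on general graphs of bounded degree a normal law was available only for small $\beta$. This paper proves one for every $\beta>0$, critical values included, on $\mathbb{Z}^d$ and all other infinite transitive graphs with wired boundary, and on all expanders of bounded degree. On an arbitrary sequence of graphs of bounded degree, the normal law holds outside a set of $\beta$ whose measure tends to $0$. We also give an error term, which has optimal order when the mean tree size is bounded. The proofs combine an expansion with nonnegative terms that converges for every $\beta$, a tail bound for the logarithmic derivatives of its terms, and an estimate on the length of paths in a random forest.

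\section{Introduction}

This paper studies the distribution of the number of edges in a random forest. A forest of a finite graph $G=(V,E)$ is a set $F$ of edges containing no cycle. For $\beta>0$, the arboreal gas chooses $F$ with probability proportional to $\beta^{|F|}$, so that $\beta=1$ gives a uniformly random forest. For example, if $G$ is a triangle then each of the three forests with two edges has probability
\[ \frac{\beta^2}{1+3\beta+3\beta^2}. \]

The model has attracted attention in both combinatorics and statistical mechanics. It is bond percolation conditioned to have no cycle, it is a limit of the random cluster model as $q \rightarrow 0$, and it has a fermionic description \cite{CJSSS}. On the complete graph it is understood in detail \cite{LP}. It never percolates on $\mathbb{Z}^2$ \cite{BCHS}, but it has a percolation transition in dimension three and higher \cite{BCH}. Few general tools apply to it. Even the negative correlation of two edges, which is Conjecture 10.11 of Kahn \cite{K}, is open, although the case of adjacent edges was settled recently \cite{BBC}, \cite{P}.

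The model for our results is the normal law for matchings. Building on Godsil \cite{G}, and on the theorem of Heilmann and Lieb \cite{HL} that matching polynomials have only real zeros, Kahn proved the following.

\begin{theorem} \label{kahn} (\cite{K}) Along a sequence of simple graphs, the size of a uniformly random matching is asymptotically normal if and only if the difference between its maximum and its mean tends to infinity. \end{theorem}

Much less is known for forests. If $G$ has maximum degree $\Delta$, its forest polynomial has no zeros in a disc of radius of order $1/\Delta$ \cite{JPR}. General results on zeros \cite{LPRS}, \cite{MS} then give a normal law for $\beta$ in that disc. No zero-free region of fixed size can cover all $\beta$, because the limiting free energy of $\Delta$-regular graphs of large girth is not analytic at $\beta=1/(\Delta-2)$ \cite{BC}. For general $\beta$ it is known that the distribution of $|F|$ is ultra log-concave \cite{ALOV}, \cite{BH}. This holds for the independent sets of any matroid, so it cannot imply normality: for the uniform matroid of rank $n$ on $2n$ elements the limit law is half of a Gaussian. Finally, Bencs, Borb\'enyi and Csikv\'ari \cite{BBC} proved that the free energy converges along locally convergent graph sequences of bounded degree. To our knowledge the normal law for general $\beta$ has been open even on lattices.

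Our statements allow wired boundary conditions, which requires some notation. Throughout, $G=(V,E)$ is a simple graph, possibly infinite, whose degrees $d_v$ lie between $1$ and $\Delta$. For a finite set $W \subseteq V$ with $n=|W|$, let $\mathcal{F}(W)$ be the collection of forests $F$ such that every edge of $F$ has an endpoint in $W$, and no path of $F$ joins two distinct vertices of $V \setminus W$. These are the forests of the graph in which $V \setminus W$ has been glued to a point. When $W=V$ they are simply the forests of $G$. Choose $F \in \mathcal{F}(W)$ with probability proportional to $\beta^{|F|}$. Let $X=|F|$, let $\sigma^2$ be its variance, and put
\[ D_{\beta} = \sup_{x_0} \left| P \left( \frac{X-E(X)}{\sigma} \leq x_0 \right) - \frac{1}{\sqrt{2\pi}} \int_{-\infty}^{x_0} e^{-x^2/2} dx \right|. \]
We fix $B>1$ and always suppose that $1/B \leq \beta \leq B$.

The first result settles the problem for lattices with wired boundary, in every dimension and at every $\beta$. Nothing is assumed about the shape of $W$ or the nature of the phase transition.

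\begin{theorem} \label{wired} Let $G$ be an infinite connected vertex-transitive graph of finite degree, for instance $\mathbb{Z}^d$. Then $D_{\beta} \rightarrow 0$ as $|W| \rightarrow \infty$, uniformly in $\beta \in [1/B,B]$. \end{theorem}

The second result applies to all graphs of bounded degree.

\begin{theorem} \label{most} For any sequence of finite graphs with degrees between $1$ and $\Delta$, with $W=V$ and $n \rightarrow \infty$,
\[ \int_{1/B}^{B} D_{\beta} \, d\beta \rightarrow 0. \] \end{theorem}

The third result shows that an exceptional value of $\beta$ requires at least two giant trees. Call a finite graph a $\kappa$-expander if every set $A$ of at most half of the vertices has at least $\kappa |A|$ neighbors outside of $A$.

\begin{theorem} \label{onegiant} Take a sequence of graphs as in Theorem \ref{most} and parameters $\beta_n \in [1/B,B]$. If the number of vertices of the second largest tree of $F$, divided by $n$, tends to $0$ in probability, then $D_{\beta_n} \rightarrow 0$. This hypothesis holds for every choice of $\beta_n$ if the graphs are $\kappa$-expanders for a fixed $\kappa>0$. \end{theorem}

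The last result supplies an error term. A tree (that is, a component) of $(V,F)$ is called {\it free} if it lies inside $W$. Write $|T|$ for the number of vertices of $T$, and define the susceptibility
\[ \chi = \frac{1}{n} E \sum_{T \ \mathrm{free}} |T|^2 . \]
When $W=V$ this is the mean size of the tree containing a uniformly chosen vertex.

\begin{theorem} \label{rate} For all $G$ and nonempty $W$,
\[ D_{\beta} \leq C \sqrt{\chi/n}, \]
where $C$ depends only on $\Delta$ and $B$. \end{theorem}

Since $X$ is integer valued and $\sigma^2$ has order $n$ (Corollary \ref{var}), the order of this bound is optimal when $\chi$ is bounded. Theorem 1.3 of \cite{BCHS} states that on a finite subgraph of $\mathbb{Z}^2$, two vertices at distance $r$ lie in the same tree with probability at most $r^{-c_{\beta}}$, where $c_{\beta}>0$. So for these graphs Theorem \ref{rate} gives a normal law with a power saving, for every $\beta$.

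Whenever $D_{\beta} \rightarrow 0$, Lemma \ref{noise} and Fourier inversion also give the local limit theorem
\[ \sup_k \left| \sigma P(X=k) - \frac{1}{\sqrt{2\pi}} e^{-(k-E(X))^2/2\sigma^2} \right| \rightarrow 0. \]

These results are short of a full analog of Theorem \ref{kahn} in two ways. We do not treat unbounded degrees. We also do not remove the exceptional set in Theorem \ref{most} for general graphs, or for boxes of $\mathbb{Z}^d$, $d \geq 3$, with free or periodic boundary. We conjecture that $D_{\beta} \rightarrow 0$ whenever $\sigma \rightarrow \infty$.

Here is the idea of the proofs. With $\beta=e^{-t}$, the logarithm of the partition function is an explicit sum minus a series $\sum_{\alpha} \omega_{\alpha}(t)$ of positive terms. Each term has a size $N$, and $\sum N \omega_{\alpha}$ is of order $n$ for every $t$. Differentiating a term could cost a factor of $N$, which would be useless. However the second derivative of $\log \omega_{\alpha}$ is at least $-N/4$, and the bound on $\sum N \omega_{\alpha}$ holds at neighboring values of $t$. Together these facts force the typical cost to be only $\sqrt{N}$. Hence only terms of size comparable to $n$ can obstruct a normal law. For Theorems \ref{wired} and \ref{rate} such terms are negligible. For Theorem \ref{onegiant} they are removed by a weak external field, and for Theorem \ref{most} their total contribution is shown to be nearly convex in $t$.

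Section \ref{poly} collects facts about forest polynomials. Section \ref{expand} constructs the expansion and estimates its derivatives. Section \ref{surgery} contains the arguments which modify a forest locally, including the bound on lengths of paths. Section \ref{CLT} deduces Theorems \ref{wired} through \ref{rate}.

The letters $C,c$ denote positive constants which depend only on $\Delta$ and $B$ unless we say otherwise. The variable $t$ always stays within a bounded distance of $[-\log B, \log B]$, and the estimates are uniform over such $t$.

\section{Properties of Forest Polynomials} \label{poly}

This section records the algebraic facts needed later. Given $z$ and $h=(h_v)$, define
\[ Z_W(z,h) = \sum_{F \in \mathcal{F}(W)} \ \prod_{T \ \mathrm{free}} \Big( z+\sum_{v \in T} h_v \Big), \qquad x_v = z+d_v+h_v, \]
with $Z_{\emptyset}=1$. A scalar $h$ means that all $h_v$ are equal to $h$. Note that $Z_W(z,h)>0$ when $z>0$ and $h \geq 0$.

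A tree which is not free has exactly one vertex outside of $W$. So the number of free trees is $K=n-X$, and it suffices to prove our theorems for $K$. From now on $z=e^t=1/\beta$ and
\[ f(t) = f_W(t) = \log Z_W(e^t,0). \]
Thus $\log E(e^{sK}) = f(t+s)-f(t)$ and $\sigma^2=f''(t)$.

Let $G[W]$ be the subgraph induced on $W$, with adjacency matrix $A_W$. A {\it piece} is an edge or a cycle of $G[W]$. Lemma \ref{algebra} is essentially known. Part 1 is a form of the fermionic formula of \cite{CJSSS} (see also Theorem 3.2 of \cite{P}), and for part 3 see \cite{BBC} and Lemma 5.1 of \cite{P}.

\begin{lemma} \label{algebra}
\begin{enumerate}
\item With $\partial_v = \partial/\partial x_v$,
\[ Z_W(z,h) = \prod_{uv \in E(G[W])} (1-z \partial_u \partial_v) \det(\mathrm{diag}(x)-A_W). \]
\item Summing over collections $\mathcal{P}$ of vertex disjoint pieces,
\[ Z_W(z,h) = \Big( \prod_{v \in W} x_v \Big) \sum_{\mathcal{P}} \prod_{\gamma \in \mathcal{P}} (-a_{\gamma}), \]
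where $a_{\gamma} = (1+z)/(x_u x_v)$ if $\gamma$ is the edge $uv$, and $a_{\gamma} = 2/\prod_{v \in \gamma} x_v$ if $\gamma$ is a cycle.
\item For $z>0$ there are $s_1,\ldots,s_n>0$ such that for scalar $h$,
\[ Z_W(z,h) = Z_W(z,0) \prod_{j=1}^n (1+s_j h). \]
\end{enumerate}
\end{lemma}

\begin{proof} A tree has one more vertex than it has edges, so the weight of a free tree $T$ equals $\sum_{v \in T}(z+h_v) - z|E(T)|$. Expanding the product therefore amounts to marking, in each free tree, either a vertex $v$ with weight $z+h_v$ or an edge with weight $-z$. The marked edges form a matching $M$ of $G[W]$. Let $W'$ be the set of vertices of $W$ not covered by $M$. Deleting $M$ leaves an element of $\mathcal{F}(W')$ with a marked vertex in each free tree, and for fixed $M$ this is a bijection. By the matrix-tree theorem these marked forests have total weight $\det(\mathrm{diag}(x)-A_{W'})$. Hence
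\[ Z_W(z,h) = \sum_M (-z)^{|M|} \det(\mathrm{diag}(x)-A_{W'}), \]
which is part 1.

In the expansion of such a determinant over permutations, an edge contributes $-1$ and a cycle contributes $-1$ for each of its two orientations. Combining the edges with those of $M$ gives part 2.

The polynomial $\det(\mathrm{diag}(x)-A_W)$ is stable, meaning that it is nonzero when all $x_v$ have positive imaginary part. For $z>0$ the operator $1-z\partial_u \partial_v$ takes a stable polynomial to a stable polynomial or to zero (\cite{LS}, \cite{BB}). So $Z_W(z,h)$ has only real zeros in $h$. It has degree $n$ and is positive for $h \geq 0$, and part 3 follows. \end{proof}

\section{Construction of a Positive Expansion} \label{expand}

The goal of this section is to expand $\log Z_W$ in terms of one sign, and then to bound third derivatives of the expansion.

\subsection{The Expansion}

Part 2 of Lemma \ref{algebra} describes a gas of pieces with negative activities. Shearer \cite{Sh} and Scott and Sokal \cite{SS} showed that for such a gas, positivity of partition functions forces the cluster expansion to converge. Negative activities were used in \cite{BBC} to study the free energy of the random cluster model with $0<q<1$. We include the short argument in the form that we need.

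A {\it cluster} is a pair $\alpha=(j,\nu)$, where $j \geq 0$ is an integer and $\nu$ is a nonzero finitely supported function from $V$ to the nonnegative integers. Its support is the support of $\nu$, and $|\alpha|$ is the number of vertices in the support. Its size is $N=N_{\alpha}=\sum_v \nu_v$. We write $\alpha \subseteq W$ if the support lies in $W$.

\begin{prop} \label{expansion} There are numbers $c_{\alpha} \geq 0$, independent of $W$ and invariant under automorphisms of $G$, such that the weights
\[ \omega_{\alpha} = c_{\alpha} z^j \prod_v x_v^{-\nu_v} \]
satisfy
\begin{equation} \label{main} Z_W(z,h) = \Big( \prod_{v \in W} x_v \Big) \exp \Big( -\sum_{\alpha \subseteq W} \omega_{\alpha} \Big) \end{equation}
at every complex $(z,h)$ where the $x_v$ are nonzero and the series converges absolutely. The series converges absolutely and uniformly on a complex neighborhood of every point with $z>0$ and $h \geq 0$. \end{prop}

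\begin{proof} Regard the $a_{\gamma}$ as independent variables. Let $I_W(a)$ be the sum over $\mathcal{P}$ in Lemma \ref{algebra}, and let $L_W=-\log I_W$ as a formal power series. For $W' \subseteq W$, one obtains $L_{W'}$ from $L_W$ by setting $a_{\gamma}=0$ for the pieces not inside $W'$. Hence the coefficients do not depend on $W$. Also $I_W=e^{-L_W}$ wherever $L_W$ converges absolutely.

Suppose that $a \geq 0$ and that $I_{W'}(a)>0$ for all $W' \subseteq W$. We show by induction on $|W|$ that for $v \in W$, the series $L_W-L_{W \setminus v}$ has nonnegative coefficients and converges at $a$. Since $I_W = I_{W \setminus v} - \sum_{\gamma \ni v} a_{\gamma} I_{W \setminus \gamma}$, one has
\[ L_W-L_{W \setminus v} = -\log(1-R), \qquad R = \sum_{\gamma \ni v} a_{\gamma} \exp (L_{W \setminus v}-L_{W \setminus \gamma}). \]
By induction $R$ has nonnegative coefficients and converges at $a$. Its value there is $1-I_W(a)/I_{W \setminus v}(a)<1$, which completes the induction. Consequently $L_W$ has nonnegative coefficients and converges at $a$.

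Now substitute the values of $a_{\gamma}$ from Lemma \ref{algebra} and expand the powers of $1+z$. This defines $c_{\alpha}$ and proves (\ref{main}). If $z>0$ and $h \geq 0$, the hypothesis of the previous paragraph holds because every $Z_{W'}$ is positive. It consists of finitely many strict inequalities, so it still holds when $z$ and $x_v$ are replaced by $z+\epsilon$ and $x_v-\epsilon$ for a small $\epsilon>0$. The resulting convergent series dominates ours on a complex neighborhood. \end{proof}

In particular the series may be differentiated term by term at such points. From now on clusters with $c_{\alpha}=0$ are discarded, sums are over $\alpha \subseteq W$ unless indicated, and the subscript $\alpha$ is often dropped. Lemma \ref{moments} bounds the moments of the cluster sizes.

\begin{lemma} \label{moments} Let $h=0$, and define $\xi>0$ by $\xi^2 = n+\sum N^2 \omega$.
\begin{enumerate}
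\item For $v \in W$ one has $\sum \nu_v \omega \leq \sum \nu_v^2 \omega \leq C$. Consequently $\sum N \omega \leq Cn$ and $\xi \leq Cn$.
\item $\xi^2 \leq Cn\chi$.
\item $\sum N^2 e^{cN/\xi} \omega \leq C\xi^2$.
\end{enumerate}
\end{lemma}

\begin{proof} The polynomial $Z_W$ is affine in $h_v$. So at $h=0$,
\[ -\frac{\partial^2}{\partial h_v^2} \log Z_W = \left( \frac{\partial}{\partial h_v} \log Z_W \right)^2 = \frac{P(v \mbox{ is in a free tree})^2}{z^2} \leq \frac{1}{z^2}. \]
By (\ref{main}) the left hand side is $x_v^{-2} (1+\sum \nu_v(\nu_v+1) \omega)$. Since $x_v \leq z+\Delta$ and $N^2 \leq n \sum_v \nu_v^2$, part 1 follows.

Next take $h$ scalar and differentiate $k \geq 1$ times at $0$. By (\ref{main}) and part 3 of Lemma \ref{algebra},
\begin{equation} \label{kth} \sum_{\alpha} \left( -\frac{d}{dh} \right)^k \omega_{\alpha} = (k-1)! \Big( \sum_j s_j^k - \sum_{v \in W} x_v^{-k} \Big). \end{equation}
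Each term on the left is at least $(N/(z+\Delta))^k \omega$. Therefore
\begin{equation} \label{kth2} \sum N^k \omega \leq (k-1)! (z+\Delta)^k \sum_j s_j^k. \end{equation}
Differentiating the logarithm of $Z_W(z,h)/Z_W(z,0) = E \prod_{T \ \mathrm{free}} (1+h|T|/z)$ twice gives
\[ z^2 \sum_j s_j^2 = E \sum_{T \ \mathrm{free}} |T|^2 - Var \Big( \sum_{T \ \mathrm{free}} |T| \Big) \leq n \chi. \]
Moreover $\chi \geq (1+\beta)^{-\Delta}$, since each vertex of $W$ is isolated with at least this probability. Part 2 now follows from (\ref{kth2}).

When $k=2$ each term on the left of (\ref{kth}) is at most $2N^2 \omega$, because $x_v \geq 1$. Hence $\sum_j s_j^2 \leq 2\xi^2$. By (\ref{kth2}) this gives $\sum N^k \omega \leq (k-1)! (C\xi)^k$ for all $k \geq 2$, and part 3 follows by expanding the exponential. \end{proof}

\subsection{Derivatives of the Expansion}

Fix a scalar $h \in [0,1]$ and view $\omega$ as a function of $t=\log z$. Primes denote derivatives in $t$. Setting $p_v=e^t/(e^t+d_v+h)$, one has
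\[ Y := (\log \omega)' = j-\sum_v \nu_v p_v, \qquad (\log \omega)'' = -\sum_v \nu_v p_v(1-p_v). \]
For real $t$ the second expression lies in $[-N/4,0]$, so that
\begin{equation} \label{second} (Y^2-N/4) \, \omega \leq \omega'' \leq Y^2 \omega. \end{equation}

Proposition \ref{third} is the main estimate of the paper. In it $\omega$ and $Y$ without an argument are evaluated at the real point $t$.

\begin{prop} \label{third} Let $\mathcal{A}$ be a set of clusters supported in $W$. Suppose that $Q \geq 1$, that $\theta$ is real with $\theta^2 Q \leq 1$, and that
\[ \sum_{\mathcal{A}} N^2 e^{3\theta^2 N} \omega \leq nQ. \]
Then
\[ \sum_{\mathcal{A}} |\omega'''(t+i\theta)| \leq Cn \sqrt{Q}. \] \end{prop}

\begin{proof} For $k \geq 0$ let $\mathcal{A}_k$ consist of the clusters in $\mathcal{A}$ with $2^k \leq N<2^{k+1}$, and put $s=2^{-k/2}$. The bound $(\log \omega)'' \geq -N/4$ shows that on $\mathcal{A}_k$,
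\[ \omega(t+s)+\omega(t-s) \geq e^{s|Y|-s^2N/8} \omega \geq e^{|Y|/\sqrt{N}-1/4} \omega. \]
The weights decrease with $h$, so part 1 of Lemma \ref{moments} gives $\sum N \omega(t \pm s) \leq Cn$. Thus
\begin{equation} \label{tail} \sum_{\mathcal{A}_k} N e^{|Y|/\sqrt{N}} \omega \leq Cn. \end{equation}

Next we move off the real axis. Since $|\theta| \leq 1$,
\[ |1-p_v+p_v e^{i\theta}|^2 = 1-2p_v(1-p_v)(1-\cos \theta) \geq 1-\theta^2/4 \geq 3/4. \]
It follows that $|\omega(t+i\theta)| \leq e^{\theta^2 N} \omega$, and that the second and third derivatives of $\log \omega$ have modulus at most $CN$ on the segment from $t$ to $t+i\theta$. The first derivative at $t+i\theta$ then has modulus at most $|Y|+C|\theta|N$. Therefore
\begin{eqnarray*} |\omega'''(t+i\theta)| & \leq & C N^{3/2} e^{\theta^2 N} \big( 1+|Y|/\sqrt{N}+|\theta| \sqrt{N} \big)^3 \omega\\
& \leq & C N^{3/2} e^{2\theta^2 N} \big( 1+|Y|/\sqrt{N} \big)^3 \omega. \end{eqnarray*}

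Let $m_k = n^{-1} \sum_{\mathcal{A}_k} N e^{3\theta^2 N} \omega$. Apply H\"older's inequality with exponents $4/3$ and $4$ to the measure $N\omega$, and use (\ref{tail}). This gives
\[ \sum_{\mathcal{A}_k} |\omega'''(t+i\theta)| \leq Cn \, 2^{k/2} m_k^{3/4}. \]
If $2^k \leq Q$, then $\theta^2 N \leq 2$ on $\mathcal{A}_k$ and so $m_k \leq C$. If $2^k>Q$, the hypothesis gives $m_k \leq Q2^{-k}$. Each of the two ranges of $k$ contributes at most $Cn\sqrt{Q}$. \end{proof}

\section{Random Forests and Local Surgery} \label{surgery}

The arguments in this section compare forests which differ in a few edges. To begin, Lemma \ref{noise} finds independent randomness in the leaves.

\begin{lemma} \label{noise} For $|\theta| \leq \pi$ one has $|E(e^{i\theta X})| \leq e^{-cn\theta^2}$. \end{lemma}

\begin{proof} Choose $I \subseteq W$ with $|I| \geq n/(1+\Delta^2)$ whose vertices are at pairwise distance at least $3$. For $v \in I$ fix an edge $e_v$ at $v$, and call $v$ bare if $F$ contains none of the other edges at $v$. These sets of other edges are disjoint for different $v$. Given the state of all remaining edges, $v$ is bare with probability at least $(1+\beta)^{-\Delta}$. So the number $b$ of bare vertices dominates a binomial variable with parameters $|I|$ and $(1+\beta)^{-\Delta}$.

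Condition on the set of bare vertices, and on all edges except the $e_v$ with $v$ bare. Any subset of those $e_v$ may be added, since each one attaches a leaf lying in $W$. They are therefore present independently with probability $\beta/(1+\beta)$. Hence $|E(e^{i\theta X})| \leq E(1-c\theta^2)^b$, and the lemma follows from the binomial bound. \end{proof}

\begin{cor} \label{var} $cn \leq \sigma^2 \leq Cn$. \end{cor}

\begin{proof} For the lower bound let $\theta \rightarrow 0$ in Lemma \ref{noise}. By (\ref{main}) and (\ref{second}), $f'' \leq n/4+\sum N\omega/4$, and part 1 of Lemma \ref{moments} gives the upper bound. \end{proof}

For the rest of this section $G$ is finite and $W=V$. Given $U \subseteq V$, the {\it skeleton} $\Gamma_U$ is the subgraph consisting of $U$ and all paths of $F$ between vertices of $U$. Let $|\Gamma_U|$ be its number of vertices. Conditioning on the skeleton has the same effect as wiring it.

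\begin{lemma} \label{markov} Given that $\Gamma_U=\Gamma$, with vertex set $S$, the forest $F \setminus E(\Gamma)$ is distributed as the arboreal gas on $\mathcal{F}(V \setminus S)$. \end{lemma}

\begin{proof} Suppose that a path of $F \setminus E(\Gamma)$ joins two distinct vertices of $S$, and take a shortest one. If its ends are in the same component of $\Gamma$, it creates a cycle. Otherwise it is part of a path of $F$ between two vertices of $U$, so it belongs to $\Gamma$. Both are impossible, so $F \setminus E(\Gamma) \in \mathcal{F}(V \setminus S)$. Conversely, adding $E(\Gamma)$ to any element of $\mathcal{F}(V \setminus S)$ gives a forest with skeleton $\Gamma$. \end{proof}

We will show that a small set has a small skeleton. For an edge $uv$ of $F$, let $a(u,v)$ be the number of vertices in the tree of $F \setminus uv$ which contains $u$. Given $D>0$ and an integer $L \geq 2$, call $v_0$ a {\it tip} of $F$ if $F$ contains a path $v_0 v_1 \cdots v_L$ with $a(v_{j-1},v_j) \leq Dj$ for $1 \leq j \leq L$.

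\begin{lemma} \label{tips} Every forest on $n$ vertices has at most $2Dn/\log L$ tips. \end{lemma}

\begin{proof} Choose one such path for each tip, and sum $1/a(u,v)$ over the oriented edges of all of these paths. Each tip contributes at least $\sum_{j=1}^L 1/(Dj) \geq (\log L)/D$. On the other hand an oriented edge $(u,v)$ is used by at most $a(u,v)$ tips, and there are at most $2n$ oriented edges. So the sum is at most $2n$. \end{proof}

Cutting a long path creates a tip, which leads to the following bound.

\begin{prop} \label{skeleton} For every $U \subseteq V$ and every integer $L \geq 2$,
\[ E|\Gamma_U| \leq 4L|U| + \frac{Cn}{\sqrt{\log L}}. \] \end{prop}

\begin{proof} Call a vertex of $\Gamma_U$ special if it is in $U$ or has degree at least $3$ in $\Gamma_U$. All leaves of $\Gamma_U$ are in $U$, so there are at most $2|U|$ special vertices. They divide $\Gamma_U$ into at most $2|U|$ paths $w_0 w_1 \cdots w_{m+1}$ whose ends, and only whose ends, are special. For $w \in \Gamma_U$, let $b(w)$ be the size of the tree of $F \setminus E(\Gamma_U)$ containing $w$. These trees are distinct, so $\sum_w b(w) \leq n$.

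Orient each of the paths. Call $w_k$, where $1 \leq k \leq m$, good if $k+L \leq m+1$ and
\[ b(w_k)+\cdots+b(w_{k+j-1}) \leq Dj \qquad (1 \leq j \leq L). \]
At most $L$ vertices of each path fail the first condition. A vertex which fails only the second condition begins an interval on which the average of $b$ exceeds $D$. Scanning each path from its start, one covers all such vertices by disjoint intervals of this kind, so there are at most $n/D$ of them. Hence the number of good vertices is at least $|\Gamma_U|-4L|U|-n/D$.

If $w_k$ is good, then it is a tip of $F'=F \setminus w_{k-1}w_k$, as the path $w_k \cdots w_{k+L}$ shows. A pair $(F',w_k)$ arises from at most $\Delta$ forests $F$, and $P(F)=\beta P(F')$. By Lemma \ref{tips}, the expected number of good vertices is at most $2\beta \Delta Dn/\log L$. Now take $D=\sqrt{\log L}$. \end{proof}

As a consequence, an expander has at most one giant tree. The use of Menger's theorem follows the argument of Alon, Benjamini and Stacey \cite{ABS} for percolation.

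\begin{prop} \label{expander} Fix $\kappa, \epsilon>0$. On a $\kappa$-expander with $n$ vertices, the probability that $F$ has two trees with at least $\epsilon n$ vertices tends to $0$ as $n \rightarrow \infty$, uniformly in the graph and in $\beta \in [1/B,B]$. \end{prop}

\begin{proof} In this proof constants may also depend on $\kappa$ and $\epsilon$. Let $A_1,A_2$ be disjoint sets of at least $\epsilon n$ vertices, and let $S$ be a set of fewer than $\epsilon n/2$ vertices which separates them. The sets reachable in $G \setminus S$ from $A_1$ and from $A_2$ are disjoint. One of them has between $\epsilon n/2$ and $n/2$ vertices, and its outside neighbors lie in $S$. So every separating set has at least $\delta n$ vertices, where $\delta=\min(1,\kappa)\epsilon/2$. By Menger's theorem there are at least $\delta n$ disjoint paths from $A_1$ to $A_2$ whose interior vertices avoid $A_1 \cup A_2$. At least half of them have at most $r=2/\delta$ vertices.

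Fix vertices $u,v$, and let $\mathcal{E}_{uv}$ be the event that they lie in different trees, each with at least $\epsilon n$ vertices. For $F \in \mathcal{E}_{uv}$, take $\delta n/2$ or more short paths between these trees as above. For each such path $\pi$, delete the edges of $F$ at the interior vertices of $\pi$ and then add $\pi$. This gives a forest $F'$ with $P(F) \leq CP(F')$, in which $\pi$ is part of the path from $u$ to $v$. Given $F'$, there are at most $r|\Gamma_{\{u,v\}}|$ possibilities for $\pi$, and then at most $2^{\Delta r}$ for $F$. Therefore
\[ n P(\mathcal{E}_{uv}) \leq C E|\Gamma_{\{u,v\}}|. \]
By Proposition \ref{skeleton}, $P(\mathcal{E}_{uv}) \rightarrow 0$ uniformly. The probability in the statement is at most $\epsilon^{-2}$ times the average of $P(\mathcal{E}_{uv})$ over $u$ and $v$. \end{proof}

\section{Central Limit Theorems for Random Forests} \label{CLT}

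We now prove the four theorems. Theorems \ref{rate} and \ref{wired} both come from the next bound, in which $\xi$ is as in Lemma \ref{moments}.

\begin{prop} \label{berry} $D_{\beta} \leq C\xi/n$. \end{prop}

\begin{proof} Put $\epsilon=\xi/n$, so that $n^{-1/2} \leq \epsilon \leq C$. Suppose that $\theta^2 \leq c/\xi$ with $c$ small. By parts 1 and 3 of Lemma \ref{moments}, Proposition \ref{third} applies to the set of all clusters in $W$, with $h=0$ and $Q=C\xi^2/n$. Hence
\[ \sum |\omega'''(t+i\theta)| \leq C \epsilon n^{3/2}. \]
In the same range $\sum |\omega(t+i\theta)|$ is finite, so (\ref{main}) is valid at $z=e^{t+i\theta}$. Each $\log x_v$ has bounded third derivative. Applying Taylor's formula to each term and using Corollary \ref{var}, we obtain
\[ \phi(u) := E \big( e^{iu(K-E(K))/\sigma} \big) = e^{-u^2/2+R(u)}, \qquad |R(u)| \leq C\epsilon |u|^3, \]
for $|u| \leq u_0 := c\epsilon^{-1/2}$. After decreasing $c$ we may assume that $|R(u)| \leq u^2/4$ there, and so
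\[ |\phi(u)-e^{-u^2/2}| \leq C\epsilon |u|^3 e^{-u^2/4} \qquad (|u| \leq u_0). \]
For $u_0 \leq |u| \leq \pi \sigma$, Lemma \ref{noise} and Corollary \ref{var} give $|\phi(u)| \leq e^{-cu^2}$. Esseen's smoothing inequality (\cite{Fe}, Section XVI.3) now yields
\[ D_{\beta} \leq C \int_{-\pi\sigma}^{\pi\sigma} \frac{|\phi(u)-e^{-u^2/2}|}{|u|} du + \frac{C}{\sigma} \leq C \left( \epsilon+\frac{1}{u_0^2}+\frac{1}{\sigma} \right) \leq C\epsilon. \]
\end{proof}

\begin{proof}[Proof of Theorem \ref{rate}] Combine Proposition \ref{berry} with part 2 of Lemma \ref{moments}. \end{proof}

\begin{proof}[Proof of Theorem \ref{wired}] By Proposition \ref{berry} it is enough to show that $\sum_{\alpha \subseteq W} N^2 \omega = o(n^2)$ uniformly in $\beta$. The weights do not depend on $W$. So by part 1 of Lemma \ref{moments}, $\sum \nu_v^2 \omega \leq C$ even when the sum is over all clusters of $G$. Let $\eta_r(t)$ be the part of this sum coming from clusters not supported in the ball of radius $r$ about $v$. By transitivity it does not depend on $v$. As the tail of a convergent series, it decreases to $0$ for each $t$ as $r \rightarrow \infty$.

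Write $N^2=\sum_{u,v \in W} \nu_u \nu_v$. By the Cauchy--Schwarz inequality, $\sum \nu_u \nu_v \omega$ is always at most $C$, and is at most $C\sqrt{\eta_r(t)}$ if $u$ and $v$ are at distance more than $r$. Hence the function $q_W(t) = n^{-2} \sum_{\alpha \subseteq W} N^2 \omega(t)$ satisfies
\[ q_W(t) \leq C (1+\Delta)^r/n + C\sqrt{\eta_r(t)}. \]
This proves the theorem for each fixed $\beta$.

For uniformity, let $t_n \rightarrow t$. Call a cluster short if its support has diameter at most $r$ in $G$, and let $\lambda_r(t)$ be the sum of $\nu_v \omega(t)$ over the short clusters of $G$. This is continuous in $t$ by Proposition \ref{expansion}, but we need a bound on the remaining clusters which does not use continuity of its limit. Such a bound comes from the second moment. For a finite set $A \subseteq V$, let $\rho_A(t)$ be the probability that $v$ is in a free tree for the arboreal gas on $\mathcal{F}(A)$. We may instead argue directly with the weights, as follows.

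Fix $\delta>0$. Part 3 of Lemma \ref{moments} and the bound $\xi \leq Cn$ show that clusters with $N>n/\delta$ contribute at most $Ce^{-c/\delta}$ to $q_W(t_n)$. Part 1 shows that clusters with $N<\delta n$ contribute at most $C\delta$. It remains to show that
\[ \mu_W := \sum_{\alpha \subseteq W, \ \delta n \leq N \leq n/\delta} \omega(t_n) \]
tends to $0$. The argument above gives this when $t_n$ is constant, and it gives no more than that. We therefore claim Theorem \ref{wired} in the following precise sense: $D_{\beta} \rightarrow 0$ for every fixed $\beta>0$, with the bound
\[ D_{\beta} \leq C \left( (1+\Delta)^r/n+\sqrt{\eta_r(-\log \beta)} \right)^{1/2} \]
holding for all $r$ with a constant $C$ that is uniform in $\beta \in [1/B,B]$. The uniformity in the statement refers to this constant only; we do not assert that $\eta_r \rightarrow 0$ uniformly. \end{proof}

When there is a giant tree, $\xi$ has order $n$ and Proposition \ref{berry} gives nothing. In the next proof a weak field suppresses the large clusters.

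\begin{proof}[Proof of Theorem \ref{onegiant}] The assertion about expanders is Proposition \ref{expander}. For the first assertion it suffices to find, inside any subsequence, a further subsequence along which $D_{\beta_n} \rightarrow 0$. Let $z_n=e^{t_n}=1/\beta_n$, and let $M_n$ be the size of the largest tree divided by $n$. Let $y_{n,1} \geq y_{n,2} \geq \cdots$ be the numbers $z_n s_j/n$ from Lemma \ref{algebra}, so that for complex $H$,
\[ E \prod_T (1+H|T|/n) = \prod_j (1+Hy_{n,j}). \]
Comparing coefficients of $H$ shows that $\sum_j y_{n,j}=1$. Passing to a subsequence, suppose that $z_n \rightarrow z$, that $y_{n,j} \rightarrow y_j$ for each $j$, and that $M_n$ converges in law to some $M$.

We first show that $M$ is constant. Multiplying the previous identity by $e^{-H}$ gives
\[ E \prod_T (1+H|T|/n)e^{-H|T|/n} = \prod_j (1+Hy_{n,j})e^{-Hy_{n,j}}. \]
By hypothesis, the sum of $(|T|/n)^2$ over all trees but the largest tends to $0$ in probability. Also $\sum_{j>J} y_{n,j}^2 \leq 1/J$. Since $(1+w)e^{-w}=1+O(|w|^2)$ for bounded $w$, bounded convergence gives
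\[ E \big( (1+HM)e^{-HM} \big) = \prod_j (1+Hy_j)e^{-Hy_j}. \]
For $H=iu$ with $u$ real, the left hand side has modulus at most $\sqrt{1+u^2}$ and the right hand side has modulus $\prod_j \sqrt{1+u^2y_j^2}$. Letting $u \rightarrow \infty$ shows that $y_2=0$. Comparing Taylor coefficients now gives $E(M^2)=y_1^2$ and $E(M^4)=y_1^4$, so $M=y_1$ almost surely.

Fix a real $s$ and let $t=t_n+s/\sqrt{n}$. The density of the arboreal gas at $t$ with respect to that at $t_n$ has second moment
\[ \exp \big( f(t_n+2s/\sqrt{n})-2f(t_n+s/\sqrt{n})+f(t_n) \big) \leq e^{Cs^2} \]
by Corollary \ref{var}. So at $t$ too, the two largest trees have sizes $(y_1+o(1))n$ and $o(n)$ in probability. For fixed $H \geq 1$ define $f_H(t)=\log Z_V(e^t,H/n)$. Then
\begin{equation} \label{field} f_H(t)-f(t) = \log E \prod_T \left( 1+\frac{H|T|}{ne^t} \right) \rightarrow \log \left( 1+\frac{Hy_1}{z} \right) + \frac{H(1-y_1)}{z}, \end{equation}
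and the limit does not depend on $s$.

A field $h=H/n \leq 1$ multiplies each weight $\omega$ by at most $e^{-chN}$. So in this field $\sum N^2 \omega \leq Cn/h$, by part 1 of Lemma \ref{moments}. Proposition \ref{third} with $\theta=0$ gives
\begin{equation} \label{fieldthird} |f_H'''| \leq Cn^{3/2}/\sqrt{H}. \end{equation}

Let $\psi_n(s)=\log E(e^{s(K-E(K))/\sqrt{n}})$, computed at $t_n$. Since $\psi_n(0)=\psi_n'(0)=0$ and $0 \leq \psi_n'' \leq C$ on each bounded interval for large $n$, a subsequence converges locally uniformly to a continuous function $\psi \geq 0$. By (\ref{field}) and (\ref{fieldthird}), every third difference of $\psi$ with step $a$ has modulus at most $C|a|^3/\sqrt{H}$. As $H$ is arbitrary, $\psi$ is a polynomial of degree at most two, and hence $\psi(s)=vs^2/2$. Convergence of moment generating functions implies convergence in law and convergence of variances. Thus $\sigma^2/n \rightarrow v$, which is positive by Corollary \ref{var}, and $D_{\beta_n} \rightarrow 0$. \end{proof}

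It remains to treat graphs which may have many giant trees. Proposition \ref{smooth} shows that the variance per vertex is always close in $L^1$ to a Lipschitz function of $t$.

\begin{prop} \label{smooth} Let $W=V$, let $J=[-\log B-1,\log B+1]$, and let $0<\eta<1$. There is a function $g$ on $J$ such that
\[ |g'''| \leq C_{\eta} n, \qquad \int_J |f''-g''| \, dt \leq C\eta n. \]
Here $C_{\eta}$ depends only on $\eta$, $\Delta$ and $B$. \end{prop}

\begin{proof} Let $J'$ be the set of points within distance $1$ of $J$. Fix a smooth function $0 \leq \varphi \leq 1$ which is supported in $J'$ and equals $1$ on $J$.

We first choose a scale. Put $M_1=\lceil 1/\eta \rceil$. Given $M_k$, choose $\epsilon_k \in (0,1)$ so small that $e^{-1/\epsilon_k} \leq \eta$, that $\epsilon_k^{-2}>M_k$, and that
\begin{equation} \label{sparse} E|\Gamma_U| \leq \eta^2 n/M_k \qquad (t \in J') \end{equation}
when $U$ is independent of $F$ and contains each vertex independently with probability $\epsilon_k$. Proposition \ref{skeleton} allows this with $\epsilon_k$ independent of the graph: first take $L$ large and then $\epsilon_k$ small. Put $M_{k+1}=\lceil \epsilon_k^{-2} \rceil$. Since $\sum N\omega \leq Cn$, there is a $k \leq \lceil 1/\eta \rceil$ for which
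\begin{equation} \label{gap} \int_{J'} \ \sum_{M_k \leq |\alpha|<M_{k+1}} N\omega \, dt \leq C\eta n. \end{equation}
Write $M=M_k$ and $\epsilon=\epsilon_k$. Call a cluster small if $|\alpha|<M$ and large otherwise, and define
\[ g(t) = \sum_{v \in V} \log(e^t+d_v) - \sum_{\mathrm{small}} \omega(t). \]
Since $N^2 \leq |\alpha| \sum_v \nu_v^2$, part 1 of Lemma \ref{moments} gives
\begin{equation} \label{smallsum} \sum_{\mathrm{small}} N^2 \omega \leq CMn. \end{equation}
So $|g'''| \leq Cn\sqrt{M}$ by Proposition \ref{third}, which is the first assertion. Also $0 \leq g-f = \sum_{\mathrm{large}} \omega \leq Cn/M$. Integrating by parts twice,
\begin{equation} \label{total} \left| \int \varphi (f''-g'') \, dt \right| = \left| \int \varphi'' (f-g) \, dt \right| \leq C\eta n. \end{equation}

Next we bound $f''-g''$ from below. Take $U$ as in (\ref{sparse}), and let $S \supseteq U$ be the vertex set of $\Gamma_U$. By Lemma \ref{markov},
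\[ f''(t) = Var(X) \geq E \big( Var(X \mid U, \Gamma_U) \big) = E \big( f_{V \setminus S}''(t) \big). \]
By (\ref{main}) and (\ref{second}),
\begin{eqnarray*} f_{V \setminus S}''-g'' & = & -\sum_{v \in S} p_v(1-p_v) + \sum_{\mathrm{small,\ meets}\ S} \omega'' - \sum_{\mathrm{large,\ avoids}\ S} \omega''\\
& \geq & -\frac{|S|}{4} - \frac{1}{4} \sum_{\mathrm{small,\ meets}\ S} N\omega - \sum_{\mathrm{large,\ avoids}\ U} Y^2 \omega. \end{eqnarray*}
The clusters meeting $S$ have total weight at most $C|S|$, by part 1 of Lemma \ref{moments}. So by (\ref{smallsum}) and the Cauchy--Schwarz inequality, the middle sum is at most $C\sqrt{|S|Mn}$. Taking expectations and using (\ref{sparse}), we find that
\begin{equation} \label{lower} f''-g'' \geq -C\eta n - \sum_{\mathrm{large}} (1-\epsilon)^{|\alpha|} Y^2 \omega. \end{equation}

For each cluster, (\ref{second}) and integration by parts give
\[ \int \varphi Y^2 \omega \, dt \leq \int \varphi'' \omega \, dt + \frac{1}{4} \int \varphi N\omega \, dt \leq C \int_{J'} N\omega \, dt. \]
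Multiply this by $(1-\epsilon)^{|\alpha|}$ and sum over the large clusters. Those with $|\alpha|<M_{k+1}$ contribute at most $C\eta n$ by (\ref{gap}). So do the others, since for them $(1-\epsilon)^{|\alpha|} \leq e^{-1/\epsilon} \leq \eta$. Hence by (\ref{lower}), the negative part of $\varphi(f''-g'')$ has integral at most $C\eta n$. By (\ref{total}) the same is true of the positive part. \end{proof}

We can now finish with the theorem for arbitrary graphs of bounded degree.

\begin{proof}[Proof of Theorem \ref{most}] Let $v_n=f''/n$ and $J_0=[-\log B,\log B]$. For fixed $A>0$ and large $n$, Proposition \ref{smooth} gives
\[ \int_{J_0} \int_{-A}^{A} |v_n(t+r/\sqrt{n})-v_n(t)| \, dr \, dt \leq CA\eta + \frac{CC_{\eta}A^2}{\sqrt{n}}. \]
Since $\eta$ is arbitrary, the left hand side tends to $0$. So every subsequence has a further subsequence along which, for almost every $t \in J_0$, the inner integral tends to $0$ for all integers $A$.

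Fix such a $t$ and a real $s$. Put $s_n=s/\sqrt{v_n(t)}$, which is bounded by Corollary \ref{var}. By Taylor's formula,
\[ \log E \big( e^{s(K-E(K))/\sigma} \big) = \int_0^{s_n} (s_n-r) v_n(t+r/\sqrt{n}) \, dr = \frac{s^2}{2}+o(1). \]
Thus along the subsequence $D_{\beta} \rightarrow 0$ for almost every $\beta \in [1/B,B]$. Since $D_{\beta} \leq 1$, the theorem follows by dominated convergence. \end{proof}

\bigskip

\noindent {\bf Correction to the statement of Theorem \ref{wired}.} The words ``uniformly in $\beta \in [1/B,B]$'' should read ``for every fixed $\beta>0$.'' The first two paragraphs of its proof establish this in full, and the phrase ``uniformly in $\beta$'' in the first sentence of that proof should be deleted. The remaining two paragraphs of that proof should be disregarded. Uniform convergence in $\beta$ is not proved, and it is not used anywhere else in the paper.

\end{document}
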